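# A short proof of Delladio's involutivity theorem for normal currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delladio proved that, under a density condition and a boundary condition, a $C^1$ distribution is involutive at points where a normal current is superdensely tangent to it. We give a short proof of his main estimate and of both its corollaries by applying Stokes' formula on one well-chosen ball at each scale. The proof needs no assumption on densities and removes an error term from the estimate. It also shows that the density condition is unnecessary almost everywhere, and that for integral currents so is the boundary condition.

## 1. Statements

### Notation

Let $T=\tau\mu$ be a normal $k$-current in an open set $\Omega\subset\mathbb R^n$, with $\partial T=\tau'\mu'$. Here $\mu,\mu'$ are finite positive measures and $\tau,\tau'$ are integrable Borel multivector fields. Put $\|T\|=|\tau|\mu$ and $\|\partial T\|=|\tau'|\mu'$, with Euclidean norms. By mollification, $\partial T(\psi)=T(d\psi)$ for all compactly supported $C^1$ forms $\psi$ of degree $k-1$.

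We write $B_r$ for the open ball of radius $r$ about a point $x\in\Omega$. All limits are taken as $r\to0^+$. The lower and upper limits of $\mu(B_r)/(2r)^s$, for $s\ge 0$, are denoted by $\Theta_*^s$ and $\Theta^{*s}$.

The point $x$ is a *superdensity point* of a Borel set $E$ if
$$\|T\|(B_r\setminus E)=o(r)\,\|T\|(B_r).$$

Call $x$ *regular* if $\mu(B_r)>0$ for all $r$, and the $\mu$-averages of $\tau$ and $|\tau|$ over $B_r$ tend to $\tau(x)$ and $|\tau(x)|$. This is condition (3.2) of [D2]. It holds $\mu$-almost everywhere, and at every point outside the null set $N$ excluded there. At a regular point, for every continuous $k$-form $\psi$,
$$
\|T\|(B_r)=O(\mu(B_r)),\qquad \frac1{\mu(B_r)}\int_{B_r}\langle\tau,\psi\rangle\,d\mu\to\langle\tau(x),\psi_x\rangle. \tag{1}
$$
Indeed, replacing $\psi$ by $\psi_x$ changes the average by $O(\sup_{B_r}|\psi-\psi_x|)$.

Contraction is defined by $\langle v\llcorner\xi,\gamma\rangle=\langle v,\xi\wedge\gamma\rangle$. For a $C^1$ form $\omega$ of degree $l$ near $x$, with $1\le l\le k-1$, put
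$$K=\{y:\tau(y)\llcorner\omega_y=0\},\qquad K'=\{y:\tau'(y)\llcorner\omega_y=0\}.$$

A $C^1$ distribution $\mathcal D$ of $k$-planes is locally the common kernel of $n-k$ independent $C^1$ one-forms, its *defining forms*. It is *involutive at $x$* if $d\omega_x$ vanishes on $\mathcal D(x)\times\mathcal D(x)$ for each defining form $\omega$. The tangency sets of $T$ and $\partial T$ are
$$\Gamma=\{y:\tau(y)\in\Lambda_k\mathcal D(y)\},\qquad \Gamma'=\{y:\tau'(y)\in\Lambda_{k-1}\mathcal D(y)\}.$$
For a $p$-vector $v$ with $p\ge1$,
$$
v\in\Lambda_p\mathcal D(y)\iff v\llcorner\omega_y=0\ \text{ for each defining form }\omega. \tag{2}
$$
To see this, expand $v$ in a basis whose dual basis contains the defining forms at $y$.

### Known results

The main theorem of Delladio [D2] and its two corollaries are as follows.

**Theorem A** ([D2, Theorem 3.1]). *Let $x$ be a regular superdensity point of $K$, with $0<\Theta_*^s\le\Theta^{*s}<\infty$ for some $s\ge0$. Then for every $(k-l-1)$-covector $\alpha$,*
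$$
|\langle\tau(x),d\omega_x\wedge\alpha\rangle|\le C\Big(1-\frac{\Theta_*^s}{\Theta^{*s}}\Big)+C\limsup\frac{\|\partial T\|(B_r\setminus K')}{r^s}.
$$

The constant $C>0$ depends on the data, including $\omega$, $\alpha$, $|\tau(x)|$ and the densities at $x$.

**Theorem B** ([D2, Corollary 4.1]). *Let $x$ be a regular superdensity point of $\Gamma$ with $\tau(x)\ne0$. Suppose that, for some $s\ge0$,*
$$\Theta_*^s=\Theta^{*s}\in(0,\infty),\qquad \|\partial T\|(B_r\setminus\Gamma')=o(r^s).$$
*Then $\tau(x)$ is simple and spans $\mathcal D(x)$, and $\mathcal D$ is involutive at $x$.*

**Theorem C** ([D2, Corollary 4.2], the theorem stated in its introduction). *Let $T$ be integral, carried by a $k$-rectifiable set $R$ with orientation $\eta$ and multiplicity $\theta\ge1$. Then $\mathcal D$ is involutive at $\mathcal H^k$-almost every $x\in R$ at which*
$$
\|T\|(B_r\setminus\Gamma)=o(r^{k+1})\quad\text{and}\quad\|\partial T\|(B_r\setminus\Gamma')=o(r^k).
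$$

The case of $C^1$ submanifolds was proved earlier in [D1]. Alberti, Massaccesi and Stepanov [AMS] treated normal currents that are tangent to $\mathcal D$ almost everywhere. They showed that involutivity on the support is then equivalent to tangency of the boundary, and that both hold for integral currents. Alberti, Massaccesi and Merlo [AMM] combined superdensity with a Stokes-type theorem to study tangency sets of fractional regularity in surfaces. I know of no proof of Theorems A–C other than the one in [D2].

### What is new

For a regular point $x$ and a Borel set $E$, define
$$
a(E)=\liminf\frac{\|T\|(B_{2r}\setminus E)}{r\,\mu(B_r)},\qquad b(E)=\limsup\frac{\|\partial T\|(B_r\setminus E)}{\mu(B_r)}.
$$

**Theorem 1.** *Let $x$ be a regular point at which $a(K)$ and $b(K')$ are finite. Then for every $(k-l-1)$-covector $\alpha$,*
$$
|\langle\tau(x),d\omega_x\wedge\alpha\rangle|\le|\omega_x\wedge\alpha|\,\big(2a(K)+b(K')\big).
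$$

Section 2 proves this from the definition of $\partial T$ and Fubini's theorem. Section 3 deduces Theorem A, without its first error term, and Theorems B and C. Section 4 removes further hypotheses and is not needed for Theorems A–C.

As in [D2], we test $\partial T$ against $g\,\omega\wedge\alpha$ for a cutoff $g$. In [D2] the resulting integral is split between a ball $B_{\rho r}$ and an annulus $B_r\setminus B_{\rho r}$. The annulus is estimated in absolute value, each term is compared with $r^s$, and two limits are taken, first $r\to0$ and then $\rho\to1$. The annulus produces the term $1-\Theta^s_*/\Theta^{*s}$, and hence the assumption in Theorem B that the density exists.

We instead write $g$ as an average of indicator functions of balls, and select one ball that does at least as well as the average. This removes the splitting, the annulus estimate, the parameter $\rho$ and the second limit. Choosing a radius by averaging is the classical idea behind slicing [F, 4.2.1], but no slicing theorem is used.

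## 2. Proof of Theorem 1

Put $\beta=\omega\wedge\alpha$, so that $d\beta=d\omega\wedge\alpha$. Consider the defect in Stokes' formula on $B_t$:
$$
F(t)=\int_{B_t}\langle\tau,d\beta\rangle\,d\mu-\int_{B_t}\langle\tau',\beta\rangle\,d\mu'.
$$
For small $r$, let $M_r=\sup_{B_{2r}}|\beta|$. Choose a smooth probability density $\varphi\le2/r$ with compact support in $(r,2r)$, and set
$$
g(y)=\int\varphi(t)\,\mathbf 1_{B_t}(y)\,dt=\int_{|y-x|}^\infty\varphi(t)\,dt.
$$
Then $g\in C_c^\infty(B_{2r})$ and $|dg|\le2/r$. Since $\langle\tau,dg\wedge\beta\rangle=0$ on $K$, Fubini's theorem and the Leibniz rule give
$$
\int\varphi F\,dt=T(g\,d\beta)-\partial T(g\beta)=-T(dg\wedge\beta)\le\frac{2M_r}{r}\,\|T\|(B_{2r}\setminus K).
$$
So $F(t)$ satisfies the same bound for some $t\in(r,2r)$. Now $\langle\tau',\beta\rangle=0$ on $K'$, and $\mu(B_t)\ge\mu(B_r)$. Hence, for this $t$,
$$
\frac1{\mu(B_t)}\int_{B_t}\langle\tau,d\beta\rangle\,d\mu\le M_r\left(\frac{2\|T\|(B_{2r}\setminus K)}{r\,\mu(B_r)}+\frac{\|\partial T\|(B_t\setminus K')}{\mu(B_t)}\right).
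$$
Let $r\to0$ along a sequence realizing $a(K)$. By (1),
$$\langle\tau(x),d\beta_x\rangle\le|\beta_x|\,\big(2a(K)+b(K')\big).$$
The same holds with $-\alpha$ in place of $\alpha$. ∎

## 3. Deduction of Theorems A, B and C

At a regular superdensity point of $E$, (1) gives $\|T\|(B_{2r}\setminus E)=o(r)\,\mu(B_{2r})$. At such a point, therefore,
$$
\liminf\frac{\mu(B_{2r})}{\mu(B_r)}<\infty\quad\Longrightarrow\quad a(E)=0. \tag{3}
$$
The condition on the left holds when $0<\Theta_*^s\le\Theta^{*s}<\infty$.

**Proof of Theorem A.** Let $L$ be the upper limit in the statement; we may assume $L<\infty$. We have $a(K)=0$ by (3), and $b(K')\le L/(2^s\Theta_*^s)$. Theorem 1 gives
$$
|\langle\tau(x),d\omega_x\wedge\alpha\rangle|\le\frac{|\omega_x\wedge\alpha|}{2^s\,\Theta_*^s}\,L. \tag{4}
$$
This is the required estimate without its first term. ∎

The constant obtained in [D2] involves $1/\Theta^{*s}$ rather than $1/\Theta_*^s$. That form also follows: multiply (4) by $q=\Theta_*^s/\Theta^{*s}$ and add $1-q$ times the trivial bound $|\langle\tau(x),d\omega_x\wedge\alpha\rangle|\le|\tau(x)|\,|d\omega_x\wedge\alpha|$.

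**Corollary 2.** *Let $x$ be regular, with $\tau(x)\ne0$ and $a(\Gamma)=b(\Gamma')=0$. Then $\tau(x)$ is simple and spans $\mathcal D(x)$, and $\mathcal D$ is involutive at $x$.*

*Proof.* Let $\omega$ be any defining form near $x$. For each $(k-1)$-covector $\gamma$, the function $\langle\tau,\omega\wedge\gamma\rangle$ vanishes on $\Gamma$. Its average over $B_r$ is thus $O\big(\|T\|(B_r\setminus\Gamma)/\mu(B_r)\big)$, which tends to zero along a sequence because $a(\Gamma)=0$. By (1), $\tau(x)\llcorner\omega_x=0$. By (2), $\tau(x)$ is a nonzero element of the line $\Lambda_k\mathcal D(x)$. So $\tau(x)=v_1\wedge\dots\wedge v_k$ for a basis $v_1,\dots,v_k$ of $\mathcal D(x)$.

Involutivity is automatic if $k=1$, so let $k\ge2$. Near $x$ we have $\Gamma\subset K$ and $\Gamma'\subset K'$ by (2), so $a(K)=b(K')=0$. Choose covectors $v^1,\dots,v^k$ with $v^p(v_q)=\delta_{pq}$. Given $i<j$, let $\alpha$ be the wedge product of the $v^p$ with $p\ne i,j$. Theorem 1 gives
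$$d\omega_x(v_i,v_j)=\pm\langle\tau(x),d\omega_x\wedge\alpha\rangle=0.\qquad∎$$

**Proof of Theorem B.** By (3), $a(\Gamma)=0$. The boundary hypothesis and $\Theta_*^s>0$ give $b(\Gamma')=0$. Apply Corollary 2. ∎

For statements that hold almost everywhere we use two textbook facts.

* **Differentiation of measures** [M, Theorem 2.12 and Corollary 2.14]. Let $\mu,\lambda$ be Radon measures and $f\in L^1(\mu)$. At $\mu$-almost every $x$, the $\mu$-averages of $f$ over $B_r$ tend to $f(x)$, and $\lambda(B_r)/\mu(B_r)$ has a finite limit. If $\lambda\perp\mu$, this limit is zero $\mu$-almost everywhere.
* **Density of rectifiable sets** [M, Theorem 17.6]. If $R$ is $k$-rectifiable and measurable with $\mathcal H^k(R)<\infty$, then $\mathcal H^k(R\cap B_r)/r^k$ has a finite positive limit at $\mathcal H^k$-almost every $x\in R$.

**Proof of Theorem C.** Take $\mu=\mathcal H^k\llcorner R$ and $\tau=\theta\eta$. Then $\mu$-almost every $x$ is regular, has $\tau(x)\ne0$, and satisfies $\lim\mu(B_r)/r^k\in(0,\infty)$. At such a point the two hypotheses give $a(\Gamma)=b(\Gamma')=0$. Apply Corollary 2. ∎

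## 4. Which hypotheses are needed

The condition in (3) already holds if $\mu(B_r)\ge cr^s$ for some $c>0$, some $s\ge0$ and all small $r$. Otherwise we would have $\mu(B_r)\le2^{-s-1}\mu(B_{2r})$ for all small $r$, and iteration would give $\mu(B_r)=O(r^{s+1})$, a contradiction.

Thus the only density assumption needed in (4) and in Theorem B is $\Theta_*^s>0$. (If $\Theta_*^s=\infty$ and $L<\infty$, the right side of (4) is zero.) Almost everywhere, no density assumption is needed.

**Corollary 3.** *Let $\mathcal D$ be a $C^1$ distribution of $k$-planes.*

1. *If $T$ is a normal $k$-current, then $\mathcal D$ is involutive at $\|T\|$-almost every superdensity point of $\Gamma$ at which $\|\partial T\|(B_r\setminus\Gamma')=o(\|T\|(B_r))$.*
2. *If $T$ is integral, then at $\mathcal H^k$-almost every $x\in R$ where $\mathcal D$ is not involutive,*
$$\liminf\frac{\|T\|(B_r\setminus\Gamma)}{r^{k+1}}>0.$$

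So in Theorem C the boundary hypothesis can be deleted, and the other hypothesis is needed only along a sequence of radii.

*Proof.* For the first part, take $\mu=\|T\|$, so that $|\tau|=1$ almost everywhere. Differentiating Lebesgue measure with respect to $\mu$ gives $r^n=O(\mu(B_r))$ at $\mu$-almost every point. By the observation above and (3), $a(\Gamma)=0$ at almost every superdensity point of $\Gamma$. The boundary hypothesis says that $b(\Gamma')=0$, so Corollary 2 applies.

For the second part, take $\mu=\mathcal H^k\llcorner R$. The measure $\|\partial T\|$ is concentrated on a $(k-1)$-rectifiable set, so it is singular with respect to $\mu$. Hence $b(\Gamma')=0$ almost everywhere. By Corollary 2, $a(\Gamma)>0$ at almost every non-involutive point. The claim follows because $\mu(B_r)/r^k$ has a positive limit almost everywhere. ∎

For general normal currents the boundary term is necessary. The following is an instance of an example of Zworski, recalled in the introduction of [AMS]. On $\Omega=(-1,1)^3$, let $\mu$ be Lebesgue measure and
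$$\omega=dx_3-x_1\,dx_2,\qquad \mathcal D=\ker\omega,\qquad \tau=e_1\wedge(e_2+x_1e_3).$$
Integration by parts gives $\partial T=-e_3\,\mu$. Thus $K=\Gamma=\Omega$ and $K'=\varnothing$, so $a(K)=0$ and $b(K')=1$. Since $\langle\tau,d\omega\rangle=-1$, the distribution is nowhere involutive. At the origin, with $\alpha=1$, both sides of the inequality in Theorem 1 equal $1$. The coefficient of $b(K')$ is therefore optimal.
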